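\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Homogenization in probability]{Homogenization in probability does not imply
almost sure homogenization for Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

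\begin{document}

\begin{abstract}
We show that in every dimension $d\ge2$ a first order or viscous Hamilton--Jacobi
equation in a stationary ergodic medium can homogenize in probability, for all initial
data, and yet fail to homogenize in almost every realization of the medium. For first
order equations in $d\ge3$ this happens for every separated Morse Hamiltonian which is
not quasiconvex. An integral test decides which rates of convergence in probability
force almost sure convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $A$ be a constant symmetric non-negative definite matrix, and set
$\nu=\tr A$. The first order case $A=0$ is allowed. Let $H:\R^d\times[0,1]\to\R$ be
locally Lipschitz, and assume that for some $\Lambda\ge1$,
\begin{equation}\label{e:H}
 H(p,v)\ge \Lambda^{-1}|p|-\Lambda,\qquad
 0\le H(p,v)-H(p,v')\le\Lambda(v-v')\quad\text{for } v'\le v.
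\end{equation}
The main example is the separated Hamiltonian $H(p,v)=h(p)+\lambda v$ with $\lambda>0$.
By a {\em medium} we mean a random field $V:\R^d\times\Omega\to[0,1]$ which is
stationary and ergodic under the translations of $\R^d$, and Lipschitz in $x$ with a
non-random constant. For $\eps\in(0,1]$ and uniformly continuous $g$, let $u^\eps$ be
the viscosity solution of
\begin{equation}\label{e:HJ}
 \partial_t u^\eps-\eps\tr(AD^2u^\eps)+H\big(Du^\eps,V(x/\eps,\omega)\big)=0
 \ \text{ in }\R^d\times(0,\infty),\qquad u^\eps(\cdot,0)=g.
\end{equation}
Existence and uniqueness are recalled in Section \ref{s:det}.

\begin{definition}\label{d:hom}
Let $\oH\ge H(\cdot,0)$ be a non-random locally Lipschitz function, and let $\bar u$
solve $\partial_t\bar u+\oH(D\bar u)=0$ with $\bar u(\cdot,0)=g$.

\noindent(i) Equation \eqref{e:HJ} {\em homogenizes almost surely}, with effective
Hamiltonian $\oH$, if for each uniformly continuous $g$ and each compact
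$K\subset\R^d\times[0,\infty)$ we have $\sup_K|u^\eps-\bar u|\to0$ almost surely as
$\eps\to0$.

\noindent(ii) It {\em homogenizes in probability} if, for the same $g$ and $K$, these
suprema tend to $0$ in probability.
\end{definition}

Under standard growth conditions, (i) holds in every medium if $H$ is convex in $p$;
see \cite{So,RT} for first order equations and \cite{LS,KRV} for viscous ones. When
$A=0$ it is enough that $H$ be quasiconvex, that is, have convex sublevel sets
\cite{AS,G2}. In dimension one no convexity is needed \cite{ATY2,G1,Da,KY,J}. For some
nonconvex Hamiltonians in media with a finite range of dependence see \cite{AC,FS}.

Ziliotto \cite{Z} found a nonconvex first order equation in the plane for which (i)
fails. Feldman and Souganidis \cite{FS} extended this to every $h$ with a strict saddle
point. Feldman, Fermanian and Ziliotto \cite{FFZ} gave a viscous example, and Jin
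\cite{J} a viscous example with a quasiconvex Hamiltonian. These papers use variants of
a single medium, in which each of two incompatible behaviours occurs at arbitrarily
large scales with probability bounded away from zero. This mechanism destroys (ii) along
with (i).

So the results above leave open whether (i) and (ii) are equivalent. Cardaliaguet and
Souganidis \cite{CS} proved a partial equivalence which needs no convexity. Assuming
homogenization in probability (formulated through the discounted problem), they obtain
a corrector, and hence almost sure convergence, at each slope $p$ which is an extreme
point of the convex hull of $\{\oH\le\oH(p)\}$.

We show that (ii) does not imply (i). For $q,e,e'\in\R^d$ put
\begin{align*}
 \alpha(q,e)&=\max\Big\{\max_{|s|\le1}H(q+se,0),\ H(q+e,1),\ H(q-e,1)\Big\},\\
 \beta(q,e')&=\min\Big\{\min_{|s|\le1}H(q+se',1),\ H(q+e',0),\ H(q-e',0)\Big\}.
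\end{align*}

\begin{theorem}\label{T:main}
Suppose that for some $p_0\in\R^d$ and some linearly independent $e,e'$,
\begin{equation}\label{e:S}
 \alpha:=\alpha(p_0,e)<\beta(p_0,e')=:\beta .
\end{equation}
Let $\alpha<\alpha'<\beta$. There is a medium in which

\noindent(a) equation \eqref{e:HJ} homogenizes in probability, and
$\oH(p_0)\le\alpha'$,

\noindent but

\noindent(b) for $g(x)=p_0\cdot x$ we have, almost surely,
\[
 \liminf_{\eps\to0}u^\eps(0,1)\le-\beta<-\alpha'\le\limsup_{\eps\to0}u^\eps(0,1).
\]
\end{theorem}

For $H(p,v)=h(p)+\lambda v$ with small $\lambda$, condition \eqref{e:S} holds, with
$\alpha=h(p_0)$ and $\beta=h(p_0)+\lambda$, whenever
\begin{equation}\label{e:saddle}
 h(p_0+se)<h(p_0)<h(p_0+se')\qquad\text{for }0<|s|\le1 .
\end{equation}
This covers the Hamiltonian of \cite{Z} and the strict saddle points of \cite{FS}. If
$d\ge3$ then $p_0$ need not be a critical point, and we get a complete answer for
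generic smooth $h$.

\begin{corollary}\label{C:morse}
Let $d\ge3$ and $A=0$. Let $h\in C^\infty(\R^d)$ satisfy
$h(p)\ge\Lambda^{-1}|p|-\Lambda$ and have only nondegenerate critical points. The
following are equivalent.

\noindent(a) $h$ is quasiconvex.

\noindent(b) For every $\lambda>0$ and every medium, if \eqref{e:HJ} with
$H=h(p)+\lambda v$ homogenizes in probability then it homogenizes almost surely.
\end{corollary}

\begin{remark}
(1) Some condition on the critical points is needed in Corollary \ref{C:morse}, since
$h(p)=(|p|^2-1)^2$ homogenizes almost surely in every medium \cite{ATY1}.\\
(2) In Theorem \ref{T:main} the bad scales have upper logarithmic density one, and
there is not even an approximate corrector at $p_0$; see Remark \ref{R:end}.\\
(3) The nested random translations of Section \ref{s:const}, with an obstacle at the
$n$th scale which is seen with non-summable probability, are a technique of Barlow,
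Burdzy and Tim\'ar \cite{BBT}. They used it to separate the weak and quenched invariance
principles for random conductances, and there the obstacles can be tuned to keep a
single effective constant fixed. Here a whole unknown function $\oH$ has to be
controlled. We do this in Section \ref{s:choice} by monotonicity and the pigeonhole
principle. The barriers of Lemma \ref{L:bar} are adapted from \cite{Z,FS,FFZ}.
\end{remark}

We next ask how fast the convergence in probability must be to give (i). Write
$Q_r=[-r,r]^d$, let $u_p$ solve \eqref{e:HJ} with $\eps=1$ and $g(x)=p\cdot x$, and set
\[
 D_p(t)=t^{-1}\sup\big\{|u_p(x,s)-p\cdot x+s\oH(p)|:\ x\in Q_t,\ 0\le s\le t\big\}.
\]
Given a function $f$, consider the condition
\begin{equation}\label{e:rate}
 \text{for each $p\in\R^d$ and $\eta>0$,}\qquad
 \bP(D_p(t)>\eta)\le f(t)\quad\text{for all large $t$.}
\end{equation}

\begin{theorem}\label{T:rate}
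Let $f$ be non-increasing on $[2,\infty)$, with $f(t)\ge(\log t)^{-3/2}$.

\noindent(a) If $\int_2^\infty f(t)\,dt/t<\infty$, then \eqref{e:rate} implies almost
sure homogenization.

\noindent(b) Suppose that $\int_2^\infty f(t)\,dt/t=\infty$. Write $p=(p_1,p')$ and let
\begin{equation}\label{e:Hex}
 H(p,v)=|p'|+(|p_1|-1)_++v\,(1-|p_1|)_+ .
\end{equation}
There is a mixing medium, which is a factor of a Poisson process, with the following
properties for every $A$. Condition \eqref{e:rate} holds, and \eqref{e:HJ} homogenizes
in probability, with the convex effective Hamiltonian $\oH=H(\cdot,0)$. However, for
$g=0$ we have $\liminf_{\eps\to0}u^\eps(0,1)=-1$ almost surely, while $\bar u=0$.
\end{theorem}

Part (a) is a routine use of the Borel--Cantelli lemma; the point is that it cannot be
improved. Note that the medium of Theorem \ref{T:main} is not mixing, and that we obtain
a mixing example only for the Hamiltonian \eqref{e:Hex}.

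Section \ref{s:det} contains the deterministic estimates. Theorem \ref{T:main} and
Corollary \ref{C:morse} are proved in Sections \ref{s:const}--\ref{s:fail}, and Theorem
\ref{T:rate} in Section \ref{s:rate}.

\section{Comparison estimates and affine data}\label{s:det}

The arguments in this section are of a standard kind. We give them because we need
constants which do not depend on the potential.

Let $\sW$ be the set of $1$-Lipschitz functions $W:\R^d\to[0,1]$. (Any other fixed
Lipschitz constant would serve equally well.) Let $\sG$ be the set of $C^2$ functions
with bounded first and second derivatives. For $W\in\sW$ we consider
\begin{equation}\label{e:W}
 \partial_tu-\tr(AD^2u)+H(Du,W(x))=0,\qquad u(\cdot,0)=g .
\end{equation}
Let $\pi_R$ be the projection onto the ball $\{|p|\le R\}$, and set
\[
 H^R(p,v)=H(\pi_Rp,v)+\Lambda^{-1}(|p|-R)_+ .
\]
Then $H^R$ satisfies \eqref{e:H} and is globally Lipschitz in $p$, with a constant which
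we call $\Lambda_R$. A Lipschitz sub- or supersolution for $H$ is one for $H^R$ when $R$
is large, and conversely.

We use two facts about the equation with Hamiltonian $H^R$. The first is immediate from
the definition of a viscosity supersolution. If $u$ is a supersolution with potential
$W'$, and $\phi$ is smooth with
\begin{equation}\label{e:pert}
 \partial_t\phi\ge\tr(AD^2\phi)+\Lambda_R|D\phi|+\Lambda|W-W'|,
\end{equation}
then $u+\phi$ is a supersolution with potential $W$. The same holds for subsolutions,
with $u-\phi$ in place of $u+\phi$. The second fact is the comparison principle in
bounded cylinders \cite[Theorem 8.2]{CIL}. Taking $\phi=\eta e^{Ct}(1+|x|^2)$ and letting
$\eta\to0$ extends it to $\R^d\times[0,T]$, for continuous subsolutions bounded above,
and continuous supersolutions bounded below, by functions of linear growth.

\begin{lemma}\label{L:lip}
For $W\in\sW$ and $g\in\sG$, \eqref{e:W} has a unique Lipschitz solution on
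$\R^d\times[0,\infty)$. Its Lipschitz constant is bounded in terms of $H$, $A$, and upper
bounds for $\|Dg\|_\infty$ and $\|D^2g\|_\infty$.
\end{lemma}

\begin{proof}
Uniqueness follows from comparison. For the bound we use Bernstein's method. Assume
first that $A$ is positive definite and that $H,W,g$ are smooth with bounded
derivatives. Then $u$ is smooth, with bounded derivatives on each $\R^d\times[0,T]$. Let
\[
 M=\sup_{x,v}|\tr(AD^2g(x))-H(Dg(x),v)| .
\]
Comparison with $g\pm Mt$, and then with time translates of $u$, gives
$|\partial_tu|\le M$. So $X=D^2u$ satisfies $\tr(AX)\ge\Lambda^{-1}|Du|-\Lambda-M$. By
Cauchy--Schwarz, $(\tr AX)^2\le\nu\tr(AX^2)$. Differentiating the equation, we find that
$z=\frac12|Du|^2$ satisfies
\begin{align*}
 \partial_tz-\tr(AD^2z)+D_pH\cdot Dz&=-\tr(AX^2)-\partial_vH\,DW\cdot Du\\
 &\le-\frac{(\Lambda^{-1}|Du|-\Lambda-M)_+^2}{1+\nu}+\Lambda|Du| .
\end{align*}
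The right side is negative where $|Du|\ge L$, for some $L=L(\Lambda,M,\nu)$. The maximum
principle gives $|Du|\le\max(L,\|Dg\|_\infty)$.

In general, apply this to $A+\eta I$ and to mollifications of $H^R$, $W$ and $g$, and
pass to the limit using the stability of viscosity solutions. The resulting bound does
not depend on $R>\|Dg\|_\infty$. So for large $R$ the limit solves \eqref{e:W}.
\end{proof}

By scaling, for $g\in\sG$ the solutions $u^\eps$ of \eqref{e:HJ} are Lipschitz uniformly
in $\eps\le1$. By comparison, $g\mapsto u^\eps$ is a contraction in the uniform norm. It
therefore extends by continuity to all uniformly continuous $g$, and this is the
solution meant in Definition \ref{d:hom}. The same remarks apply to $\bar u$.

Write $p\cdot x+U^W_p(x,t)$ for the solution of \eqref{e:W} with $g(x)=p\cdot x$. In
Sections \ref{s:det}--\ref{s:fail}, the constants $C$ and $\Gamma$ depend on $d$, $H$,
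$A$ and a bound on the slopes involved, but not on $W$. Comparison and Lemma \ref{L:lip}
give
\begin{gather}
 -tH(p,1)\le U_p^W(x,t)\le-tH(p,0),\label{e:b1}\\
 U^W_p\ge U^{W'}_p\ \text{ if }W\le W',\qquad
 |U_p^W(x,t)-U_q^W(x,t)|\le Ct|p-q|.\label{e:b2}
\end{gather}

\begin{lemma}\label{L:per}
If $W\in\sW$ is $a\Z^d$-periodic, there is a function $\oH_W$ such that
\[
 |U_p^W(x,t)+t\oH_W(p)|\le Ca\qquad\text{for all }x\in\R^d,\ t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $M(t)$ and $m(t)$ be the maximum and minimum of the periodic function
$U_p^W(\cdot,t)$. Lemma \ref{L:lip} gives $M-m\le Ca$. By comparison $M$ is subadditive
and $m$ is superadditive. Hence $\inf_tM(t)/t=\sup_tm(t)/t$. Calling this number
$-\oH_W(p)$, we have $m(t)\le-t\oH_W(p)\le M(t)$.
\end{proof}

Translating $W$ does not change $\oH_W$. By \eqref{e:b1} and \eqref{e:b2}, $\oH_W$ lies
between $H(\cdot,0)$ and $H(\cdot,1)$, is non-decreasing in $W$, and is locally Lipschitz
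uniformly in $W$.

\begin{lemma}\label{L:loc}
There is $\Gamma\ge2$ such that if $W,W'\in\sW$ agree on $Q_{\Gamma t}$, then
$|U_p^W-U_p^{W'}|\le2d$ on $Q_t\times[0,t]$.
\end{lemma}

\begin{proof}
Take $R$ larger than the bound in Lemma \ref{L:lip}. Set $c=\nu+\Lambda_R+\Lambda$,
$\Gamma=c+1$, and
\[
 \phi(x,s)=e^{cs-\Gamma t}\sum_{i=1}^d2\cosh x_i .
\]
Then $|D\phi|\le\phi$, $\tr(AD^2\phi)\le\nu\phi$, and $\phi\ge1$ outside $Q_{\Gamma t}$.
So \eqref{e:pert} holds, and comparison gives $|U^W_p-U_p^{W'}|\le\phi$. On
$Q_t\times[0,t]$ we have $\phi\le2d$.
\end{proof}

The next lemma shows that a single slab controls the solution near it, whatever the
potential does elsewhere. Let $e_1,\dots,e_d$ be the standard basis.

\begin{lemma}\label{L:bar}
Let $W\in\sW$, $q\in\R^d$, $w>0$ and $|y|\le\Gamma t$.

\noindent(a) Suppose that $W=0$ on $\{|x_1-y|\le w\}\cap Q_{\Gamma t}$, and let
$p=q+\theta e_1$ with $|\theta|\le1$. Then for $(x,s)\in Q_t\times[0,t]$,
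\[
 U_p^W(x,s)\ge-\big(\alpha(q,e_1)+2\nu/w\big)s-2|x_1-y|-w-2d .
\]
(b) Suppose that $W=1$ on $\{|x_2-y|\le w\}\cap Q_{\Gamma t}$. Then
\[
 U_q^W(0,t)\le-\big(\beta(q,e_2)-2\nu/w\big)t+|y|+w+2d .
\]
\end{lemma}

\begin{proof}
Compose $W$ with the nearest point projection onto $Q_{\Gamma t}$. The new potential is
in $\sW$, and since $|y|\le\Gamma t$ it is constant on the whole slab. By Lemma
\ref{L:loc} this change costs at most $2d$.

Let $\psi$ be the convolution of $r\mapsto|r|$ with a smooth even probability density
which is supported in $[-w,w]$ and bounded by $1/w$. Then $|r|\le\psi(r)\le|r|+w$,
$|\psi'|\le1$, $0\le\psi''\le2/w$, and $|\psi'(r)|=1$ for $|r|\ge w$. For (a), consider
\[
 q\cdot x+\theta y-\psi(x_1-y)-\big(\alpha(q,e_1)+2\nu/w\big)s .
\]
At $s=0$ this is at most $p\cdot x$. Its gradient is $q-\psi'e_1$. Inside the slab
$W=0$, and outside it $\psi'=\pm1$, so in both cases
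$H(q-\psi'e_1,W)\le\alpha(q,e_1)$. As $A_{11}\psi''\le2\nu/w$, the function is a
subsolution, and (a) follows by comparison. In the same way, in case (b) the function
\[
 q\cdot x+\psi(x_2-y)-\big(\beta(q,e_2)-2\nu/w\big)s
\]
is a supersolution which starts above $q\cdot x$.
\end{proof}

Finally we reduce homogenization to the case of affine data. The almost sure statement
is due to Davini and Kosygina \cite{DK}, and the proof uses the perturbed test functions
of Evans \cite{E}.

\begin{lemma}\label{L:aff}
Let $\oH$ be as in Definition \ref{d:hom}. If for every $p$ we have $D_p(t)\to0$ in
probability as $t\to\infty$, then \eqref{e:HJ} homogenizes in probability. If this
convergence is almost sure, then \eqref{e:HJ} homogenizes almost surely.
\end{lemma}

\begin{proof}
We may assume that $g\in\sG$. Fix $\omega$ and a sequence $\eps_k\to0$ such that
\begin{equation}\label{e:seq}
 D_p(N/\eps_k)\to0\qquad\text{for all }p\in\mathbb Q^d,\ N\in\mathbb N .
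\end{equation}
We claim that $u^{\eps_k}\to\bar u$ locally uniformly. This gives the second assertion at
once. It also gives the first, since in that case every sequence $\eps_k\to0$ has a
subsequence along which \eqref{e:seq} holds almost surely.

By \eqref{e:b2}, \eqref{e:seq} holds for all $p\in\R^d$. So the solution $u_p^{\eps_k}$
of \eqref{e:HJ} with data $p\cdot x$ converges locally uniformly to $p\cdot x-t\oH(p)$.
Let $u$ be a subsequential limit of the uniformly Lipschitz functions $u^{\eps_k}$.
Suppose that $\varphi$ is smooth, that $u-\varphi$ has a strict local maximum, equal to
$0$, at $(x_0,t_0)$ with $t_0>0$, and that $\partial_t\varphi+\oH(p)>0$ at this point,
where $p=D\varphi(x_0,t_0)$.

Put $\phi=\varphi-p\cdot x+t\oH(p)$. At $(x_0,t_0)$ we have $\partial_t\phi>0$ and
$D\phi=0$. Fix $R$ larger than the Lipschitz constants of $u^\eps$ and $u_p^\eps$. In a
small cylinder centred at $(x_0,t_0)$, and for all large $k$,
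\[
 \partial_t\phi\ge\eps_k\tr(AD^2\phi)+\Lambda_R|D\phi| .
\]
Thus $u_p^{\eps_k}+\phi$ is a supersolution there, and it converges to $\varphi$.
Comparing it with $u^{\eps_k}$ and passing to the limit shows that $u-\varphi\ge0$
somewhere on the parabolic boundary, a contradiction. So $u$ is a subsolution of the
effective equation. Similarly it is a supersolution, and hence $u=\bar u$.
\end{proof}

\section{Construction of the medium}\label{s:const}

We now begin the proof of Theorem \ref{T:main}. Let $M$ be an invertible matrix with
$M^Te_1=e$ and $M^Te_2=e'$. The substitution $u(x,t)=\tilde u(Mx,t)$,
$V(x)=\tilde V(Mx)$ replaces $H(p,v)$ by $H(M^Tp,v)$ and $A$ by $MAM^T$, and preserves
all our hypotheses. So we assume that $e=e_1$ and $e'=e_2$.

Set
\begin{equation}\label{e:kn}
 k_n=\big\lfloor\sqrt{\log_4(n+3)}\big\rfloor,\qquad n\ge1 .
\end{equation}
Thus $k_n\ge1$ and $k_n\uparrow\infty$. We use three sequences of powers of $2$, subject
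to the following rules.
\begin{enumerate}
\item[(i)] $a_0\ge1$ and $2\nu/a_0\le\alpha'-\alpha$.
\item[(ii)] $b_n=2^na_{n-1}$ and $L_n=b_n^{\,n+1}$ for $n\ge1$.
\item[(iii)] $a_n=4^{1+j_nk_n}L_n$ for some $j_n\in\{1,\dots,k_n\}$.
\end{enumerate}
The integers $j_n$ will be chosen in Section \ref{s:choice}. For any choice, each of
$a_{n-1},b_n,L_n,a_n$ divides the next, and
\begin{equation}\label{e:dens}
 \frac1{4(n+3)}\le\frac{L_n}{a_n}\le4^{-1-k_n}.
\end{equation}

For a power of two $a\ge4L_n$ define
\[
 B_{n,a}(x)=\min\Big\{1,\ \big(L_n-\dist(x_1,a\Z)\big)_+,\
 \big(n+1-\dist(x_2,b_n\Z)\big)_+\Big\}.
\]
This function is in $\sW$, is $a\Z^d$-periodic, and decreases when $a$ is doubled. In the
$(x_1,x_2)$-plane its support looks like the rungs of a row of vertical ladders. The
ladders have width $2L_n$ and spacing $a$, and the rungs have spacing $b_n$. Put
\[
 W_0=0,\qquad W_n=\max(W_{n-1},B_{n,a_n}).
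\]
Then $W_n\in\sW$ is $a_n\Z^d$-periodic. The gaps between the ladders leave a vertical
corridor open at every stage.

\begin{lemma}\label{L:corr}
For each $n$ there is $y_n\in\R$ such that $W_n=0$ on $\{|x_1-y_n|\le a_0\}$.
\end{lemma}

\begin{proof}
Take $y_0=0$. Given $y_{n-1}$, choose $y_n\in y_{n-1}+a_{n-1}\Z$ with
$|y_n-a_n/2|\le a_{n-1}$. Let $|x_1-y_n|\le a_0$. Then $W_{n-1}(x)=0$ by periodicity.
Also $\dist(x_1,a_n\Z)\ge a_n/2-2a_{n-1}\ge L_n$, so $B_{n,a_n}(x)=0$.
\end{proof}

Let $\Omega$ be the compact group of sequences $\omega=(\omega_n)_{n\ge0}$ with
$\omega_n\in\R^d/a_n\Z^d$ and $\omega_n\equiv\omega_{n-1}$ modulo $a_{n-1}\Z^d$, and let
$\bP$ be its Haar probability measure. Each $\omega_n$ is uniform on its torus. Given
$\omega_0,\dots,\omega_{n-1}$, it is uniform among the $(a_n/a_{n-1})^d$ lifts of
$\omega_{n-1}$. Define
\[
 V_n(x,\omega)=W_n(x+\omega_n)=\max_{1\le m\le n}B_{m,a_m}(x+\omega_m),
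 \qquad V=\sup_nV_n .
\]

\begin{lemma}\label{L:erg}
$V$ is a medium.
\end{lemma}

\begin{proof}
As a supremum of functions in $\sW$, $V(\cdot,\omega)$ is in $\sW$. The maps
$\tau_z\omega=(\omega_n+z)_n$, $z\in\R^d$, preserve $\bP$, and
$V(x+z,\omega)=V(x,\tau_z\omega)$. Let $F$ be bounded and invariant under these maps.
Then $\bE(F\mid\omega_n)$ is a translation invariant function on a torus, so it equals
$\bE F$. By martingale convergence $F=\bE F$ almost surely.
\end{proof}

\section{Choice of $a_n$}\label{s:choice}

Write $\oH_n=\oH_{W_n}$. These functions increase with $n$, are bounded by $H(\cdot,1)$,
and are locally Lipschitz uniformly in $n$. So
\[
 \oH=\lim_{n\to\infty}\oH_n
\]
exists, is locally Lipschitz, and satisfies $\oH\ge H(\cdot,0)$.

At times $t\ll a_n$ the origin is unlikely to feel the $n$th level, and at times
$t\gg a_n$ Lemma \ref{L:per} applies to $W_n$. The difficulty is at times of order
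$a_n$. Although the ladders are thin on this scale, thin sets can have a macroscopic
effect, as Lemma \ref{L:bar} shows. We therefore choose $a_n$ so that $W_n$ lies between
two potentials which have a much shorter period and nearly the same effective
Hamiltonian.

\begin{proposition}\label{P:choice}
The integers $j_n$ can be chosen so that there exist $W_n^+\in\sW$ with the following
properties.

\noindent(a) $W_{n-1}\le W_n\le W_n^+$.

\noindent(b) Both $W_{n-1}$ and $W_n^+$ are $4^{-k_n}a_n\Z^d$-periodic.

\noindent(c) $\oH_n^+:=\oH_{W_n^+}$ converges pointwise to $\oH$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\R^d$. For periodic $W\in\sW$ put
\[
 \Phi(W)=\int\big(\oH_W(p)-H(p,0)\big)\,\gamma(dp).
\]
Then $0\le\Phi\le\Lambda$, and $\Phi$ is non-decreasing in $W$.

Suppose that $j_1,\dots,j_{n-1}$ have been chosen, so that $W_{n-1}$, $b_n$ and $L_n$ are
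known. For $0\le j\le k_n$ let
\[
 a_{n,j}=4^{1+jk_n}L_n,\qquad W_{n,j}=\max(W_{n-1},B_{n,a_{n,j}}).
\]
These potentials decrease in $j$. The $k_n$ numbers $\Phi(W_{n,j-1})-\Phi(W_{n,j})$ are
thus non-negative, and their sum is at most $\Lambda$. Choose $j_n\in\{1,\dots,k_n\}$ for
which this number is at most $\Lambda/k_n$. Then $W_n=W_{n,j_n}$, and we set
$W_n^+=W_{n,j_n-1}$.

Part (a) is clear. Part (b) holds because $a_{n,j_n-1}=4^{-k_n}a_n$ is a multiple of
$a_{n-1}$. For (c), the functions $\oH_n^+-\oH_n$ are non-negative and locally Lipschitz
uniformly in $n$, and
\[
 \int(\oH_n^+-\oH_n)\,d\gamma\le\Lambda/k_n\to0 .
\]
Since $\gamma$ gives positive mass to every ball, they tend to $0$ at every point.
\end{proof}

We keep this choice of the $j_n$ in the next two sections.

\section{Homogenization in probability}\label{s:prob}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
Fix $p\in\R^d$. By Lemma \ref{L:aff} we have to show that $D_p(t)\to0$ in probability.
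Set $t_n=2^{-k_n}a_n$. Since $t_{n+1}\ge L_{n+1}>a_n>t_n$, this sequence increases to
infinity. Let $t_n\le t\le t_{n+1}$.

We first discard the levels above $n$. Looking at the first and second coordinates of
$\omega_m$ in turn, we have
\[
 \bP\big(B_{m,a_m}(\cdot+\omega_m)\not\equiv0\text{ on }Q_{\Gamma t}\big)
 \le\min\Big\{\frac{2(\Gamma t+L_m)}{a_m},\ \frac{2(\Gamma t+m+1)}{b_m}\Big\}.
\]
Use the first bound and \eqref{e:dens} for $m=n+1$. Use the second for $m\ge n+2$, when
$t\le a_{m-1}=2^{-m}b_m$. This gives
\begin{equation}\label{e:high}
 \bP(V\not\equiv V_n\text{ on }Q_{\Gamma t})
 \le2\Gamma\,2^{-k_{n+1}}+4^{-k_{n+1}}+\sum_{m\ge n+2}2^{1-m}(\Gamma+m+1),
\end{equation}
and the right side tends to $0$ as $n\to\infty$.

Next, $V_n$ lies between $W_{n-1}(\cdot+\omega_n)$ and $W_n^+(\cdot+\omega_n)$. By
\eqref{e:b2}, Lemma \ref{L:per} and Proposition \ref{P:choice}(b), for all $x$, $s$ and
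$\omega$,
\[
 -s\oH_n^+(p)-C4^{-k_n}a_n\le U_p^{V_n}(x,s)\le-s\oH_{n-1}(p)+C4^{-k_n}a_n .
\]
Here $4^{-k_n}a_n\le2^{-k_n}t$. So if $V=V_n$ on $Q_{\Gamma t}$, Lemma \ref{L:loc} gives
\[
 D_p(t)\le|\oH_n^+(p)-\oH(p)|+|\oH_{n-1}(p)-\oH(p)|+C2^{-k_n}+2d/t_n .
\]
The right side is non-random, and tends to $0$ by Proposition \ref{P:choice}(c). With
\eqref{e:high} this proves homogenization in probability.

Finally apply Lemma \ref{L:bar}(a) to $W_n$ and the corridor of Lemma \ref{L:corr}, with
$q=p_0$, $\theta=0$, $x=0$ and $s=t\to\infty$. We get
$\oH_n(p_0)\le\alpha+2\nu/a_0\le\alpha'$ for all $n$, so $\oH(p_0)\le\alpha'$.
\end{proof}

\section{Almost sure homogenization does not hold}\label{s:fail}

Let $E_n=\{\dist(\omega_n\cdot e_1,a_n\Z)\le L_n/2\}$. This is the event that the origin
lies well inside a ladder of level $n$.

\begin{lemma}\label{L:io}
Almost surely, infinitely many of the events $E_n$ occur.
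\end{lemma}

\begin{proof}
Given $\omega_0,\dots,\omega_{n-1}$, the first coordinate of $\omega_n$ is uniform on
$a_n/a_{n-1}$ equally spaced points of $\R/a_n\Z$. A closed arc of length $L_n$ contains
at least $L_n/a_{n-1}$ of them. So by \eqref{e:dens},
\[
 \bP(E_n\mid\omega_0,\dots,\omega_{n-1})\ge\frac{L_n}{a_n}\ge\frac1{4(n+3)} .
\]
The sum of these conditional probabilities diverges, and L\'evy's conditional
Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
By scaling, $u^\eps(0,1)=t^{-1}U_{p_0}^V(0,t)$ with $t=1/\eps$. By part (a), this
converges almost surely to $-\oH(p_0)\ge-\alpha'$ along some non-random sequence. This
gives the bound on the upper limit.

Suppose that $E_n$ occurs. Choose $|y|\le b_n$ with $y+\omega_n\cdot e_2\in b_n\Z$. As
$L_n\ge4$, we have $B_{n,a_n}(x+\omega_n)=1$, and hence $V(x)=1$, whenever
$|x_1|\le L_n/4$ and $|x_2-y|\le n$. Lemma \ref{L:bar}(b) now gives
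\begin{equation}\label{e:bad}
 t^{-1}U_{p_0}^V(0,t)\le-\beta+\frac{2\nu}n+\frac{b_n+n+2d}{b_n^2}
 \qquad\text{for }\ b_n^2\le t\le\frac{b_n^{\,n+1}}{4\Gamma}.
\end{equation}
This range of $t$ is non-empty for large $n$. By Lemma \ref{L:io} the lower limit is
almost surely at most $-\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:morse}]
If $h$ is quasiconvex and coercive, the first order equation homogenizes almost surely in
every medium, by \cite{AS} and \cite[Section 2]{G2}. So (a) implies (b).

Suppose that $h$ is not quasiconvex. It is enough to find $p_0,e,e'$ with
\begin{equation}\label{e:two}
 Dh(p_0)\cdot e=Dh(p_0)\cdot e'=0,\qquad
 e\cdot D^2h(p_0)e<0<e'\cdot D^2h(p_0)e' .
\end{equation}
Indeed, such $e,e'$ are linearly independent, and \eqref{e:saddle} holds once they are
shortened. Theorem \ref{T:main} then shows that (b) fails.

If $h$ has a critical point whose index is neither $0$ nor $d$, then \eqref{e:two} holds
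there. Assume that it has none. The sublevel sets of $h$ are compact, so by
\cite[Theorem 3.5]{M}, $\R^d$ has the homotopy type of a CW complex with one cell for
each critical point, of dimension equal to its index. As $d\ge2$, all the cellular
boundary maps vanish. Since $\R^d$ is contractible, the minimum is the only critical
point. By the Morse lemma and the gradient flow, each level set $\{h=c\}$ with
$c>\min h$ is a smoothly embedded sphere, which encloses $\{h<c\}$.

For some such $c$ the set $\{h\le c\}$ is not convex. By Sacksteder's theorem \cite{Sa},
a smooth compact connected hypersurface in $\R^d$, $d\ge3$, whose sectional curvatures
are all non-negative bounds a convex body. So $\{h=c\}$ has a negative sectional
curvature at some point $p_0$, and by the Gauss equation its second fundamental form is
indefinite there. This form is a non-zero multiple of $D^2h(p_0)$ restricted to
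$Dh(p_0)^\perp$, which gives \eqref{e:two}.
\end{proof}

\begin{remark}\label{R:end}
(1) The logarithm of the right end of the range in \eqref{e:bad} is about $(n+1)/2$ times
that of the left end. So almost surely, for each $c<\beta$, the set of $t$ with
$U_{p_0}^V(0,t)\le-ct$ has upper logarithmic density one.\\
(2) Almost surely there is no $c<\beta$ for which
\[
 -\tr(AD^2\chi)+H(p_0+D\chi,V(x))\le c\quad\text{in }\R^d
\]
has a Lipschitz solution with $\chi(x)=o(|x|)$, although $\oH(p_0)<\beta$. To see this,
write $\langle x\rangle=(1+|x|^2)^{1/2}$, and for $\eta>0$ choose $K_\eta$ with
$\chi\le K_\eta+\eta\langle x\rangle$. Let $R$ exceed the Lipschitz constants of
$p_0\cdot x+\chi$ and $u_{p_0}$. By \eqref{e:pert},
\[
 p_0\cdot x+\chi(x)-K_\eta-\eta\langle x\rangle-\big(c+(\nu+\Lambda_R)\eta\big)t
\]
is a subsolution for $H^R$, and it starts below $p_0\cdot x$. Comparing, and letting
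$\eta\to0$, we get $\liminf_tt^{-1}U_{p_0}^V(0,t)\ge-c$. This contradicts Theorem
\ref{T:main}(b).
\end{remark}

\section{Rates of convergence and a mixing medium}\label{s:rate}

\begin{proof}[Proof of Theorem \ref{T:rate}(a)]
We have $\sum_nf(2^n)<\infty$, so $D_p(2^n)\to0$ almost surely by the Borel--Cantelli
lemma. Since $tD_p(t)$ is non-decreasing, $D_p(t)\le2D_p(2^n)$ for
$2^{n-1}\le t\le2^n$. Now use Lemma \ref{L:aff}.
\end{proof}

For the rest of the section $\int_2^\infty f(t)\,dt/t=\infty$, $H$ is given by
\eqref{e:Hex}, and $\oH=H(\cdot,0)$. As $H$ is globally Lipschitz no truncation is
needed, and $\Gamma$ can be taken independent of $p$. Directly from \eqref{e:Hex},
\begin{equation}\label{e:ab}
 \alpha\big((0,p'),e_1\big)=|p'|,\qquad\beta(0,e_2)=1 .
\end{equation}
The medium is an unbalanced version of the one in \cite{Z,FS,FFZ}. Slabs of one
orientation become abundant at large scales, while those of the other become rare.

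Keep $k_n$ as in \eqref{e:kn}, and set $\kappa_n=2^{k_n/2}$. Then
$\kappa_n/\log n\to\infty$ and $\kappa_n=n^{o(1)}$. We have $\sum_nf(4^n)=\infty$, and
Cauchy's condensation test shows that $\sum_n\min\{f(4^n),1/n\}=\infty$ too. Choose
$\theta_n\in(0,1]$ decreasing to $0$ so slowly that
\[
 \delta_n=\theta_n\min\{f(4^n),1/n\}\qquad\text{satisfies}\qquad\sum_n\delta_n=\infty .
\]
Note that $\delta_n$ is non-increasing.

For each $n\ge1$ take two Poisson processes on $\R^d$, with intensities
$\delta_n2^{-nd}$ and $\kappa_n2^{-nd}$, all the processes being independent. At each
point $z$ of the first place a {\em plate} of level $n$, and at each point $z$ of the
second a {\em corridor} of level $n$. These are, respectively, the boxes
\[
 z+\big(Q_{2^n}\cap\{|x_2|\le n+1\}\big),\qquad z+\big(Q_{2^n}\cap\{|x_1|\le n\}\big).
\]
Let $K_n$ be the union of the corridors whose level $m$ satisfies $m-k_m\ge n$. Define
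\[
 V(x)=\sup_{n\ge1}\ \sup_{P}\ \min\big\{1,\dist(x,P^c\cup K_n)\big\},
\]
where $P$ runs over the plates of level $n$. Then $V\in\sW$, and $V$ is stationary. In
words, $V$ vanishes off the plates, and a corridor of level $m$ erases whatever it covers
of the plates of level at most $m-k_m$.

The mean number of plates of level $n$ which meet $Q_r$ is at most
\begin{equation}\label{e:count}
 C\delta_n\,(r+n)2^{-n}\,(1+r2^{-n})^{d-1}.
\end{equation}
The same bound holds for corridors, with $\kappa_n$ in place of $\delta_n$. In
particular, only finitely many boxes meet any bounded set.

\begin{lemma}\label{L:mix}
Let $F,F'$ be translates of $Q_s$, $s\ge1$, at distance $r\ge4s$. If the events $E,E'$
are determined by $V|_F$ and $V|_{F'}$ respectively, then
\[
 |\bP(E\cap E')-\bP(E)\bP(E')|\le Cs\,(\log r)^2/r .
\]
Consequently $V$ is mixing, and hence ergodic.
\end{lemma}

\begin{proof}
$V|_F$ depends only on the boxes within distance $1$ of $F$, and similarly for $F'$. A box
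within distance $1$ of both has a level $n$ with $2^n\ge cr$. By \eqref{e:count} the mean
number of such boxes is at most
\[
 C\sum_{2^n\ge cr}\kappa_n(s+n)2^{-n}\le Cs\,(\log r)^2/r .
\]
Once these boxes are deleted, the two restrictions depend on disjoint parts of the
Poisson processes, and so are independent.
\end{proof}

\begin{lemma}\label{L:rate}
For each $\eta>0$, $\bP(\sup_pD_p(t)>9\eta)=o(f(t))$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We may take $\eta=1/N$ with $N\ge2$ an integer. In this proof constants may depend on
$\eta$, and $t$ is large. Let $m$ be the least integer with $2^m\ge2\Gamma t$, and $l$
the greatest integer with $2^{l+1}\le\eta t$. Then $m-l\le C$, so $m-k_m<l$. Call a plate
which meets $Q_{\Gamma t}$ {\em large} if its level exceeds $l$, and {\em intermediate}
if its level lies in $(m-k_m,l]$. Split $[-t,t]$ into $2N$ intervals of length $\eta t$.
Consider the following events.
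\begin{enumerate}
\item There is no large plate.
\item There is at most one intermediate plate.
\item For each of the $2N$ intervals $I$, some corridor of level $m$ has its centre in
$I\times[-t,t]^{d-1}$.
\end{enumerate}
By \eqref{e:count}, and since $4^l\ge t$, (1) fails with probability at most
$C\delta_l\le C\theta_lf(t)$. The number of intermediate plates is Poisson with mean at
most
\[
 C\sum_{m-k_m<n\le l}n^{-1}2^{d(m-n)}\le Cm^{-1}2^{dk_m}=m^{-1+o(1)},
\]
so (2) fails with probability at most $m^{-2+o(1)}$. Lastly (3) fails with probability at
most $2Ne^{-c\kappa_m}=O(m^{-2})$. As $m\asymp\log t$ and $f(t)\ge(\log t)^{-3/2}$, all
three bounds are $o(f(t))$.

Suppose that (1)--(3) hold, and select one corridor as in (3) for each interval. If $z$ is
its centre, it contains the set $S=\{|x_1-z_1|\le m\}\cap Q_{\Gamma t}$. Plates of level
at most $m-k_m$ contribute nothing to $V$ on $S$. So $V=0$ on $S$ unless $S$ meets the
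intermediate plate. In that case $z_1$ lies in a fixed interval of length at most
$\eta t+2m<2\eta t$, and this spoils at most three of the selected corridors. Hence every
$x_1\in[-t,t]$ is within $4\eta t$ of some $y\in[-t,t]$ to which Lemma \ref{L:bar}(a)
applies with $w=m$.

If $|p_1|\le1$, then $\oH(p)=|p'|$. That lemma, with \eqref{e:ab} and \eqref{e:b1}, gives
\[
 0\ge U_p^V(x,s)+s\oH(p)\ge-2\nu t/m-8\eta t-m-2d\ge-9\eta t
\]
on $Q_t\times[0,t]$. If $|p_1|\ge1$ then $H(p,0)=H(p,1)$, and $D_p(t)=0$ by \eqref{e:b1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}(b)]
By Lemmas \ref{L:mix}, \ref{L:rate} and \ref{L:aff}, only the last assertion remains. Fix
$0<\eta\le1/4$. Let $\mathcal N$ be the set of $n$ for which some plate of level $n$ has
its centre in $Q_{\eta2^n}$. The events $\{n\in\mathcal N\}$ are independent, with
probabilities at least $c(\eta)\delta_n$. So $\mathcal N$ is almost surely infinite.

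A corridor contributing to $K_n$ has level $m=n+j$ with $j\ge k_m\ge k_n$, and then
$\kappa_m\le2^{j/2}$. So by \eqref{e:count},
\[
 \bP(K_n\cap Q_{2^n}\ne\emptyset)\le C\sum_{j\ge k_n}(2+j)2^{-j/2}\to0 .
\]
The corridors are independent of $\mathcal N$. Conditioning on $\mathcal N$ and using
Fatou's lemma, we see that almost surely $K_n\cap Q_{2^n}=\emptyset$ for infinitely many
$n\in\mathcal N$.

For such an $n\ge2$ there is $|y|\le\eta2^n$ with $V=1$ on
$\{|x_2-y|\le n\}\cap Q_{2^{n-1}}$. Take $t=2^{n-1}/\Gamma$ in Lemma \ref{L:bar}(b). By
\eqref{e:ab},
\[
 t^{-1}U_0^V(0,t)\le-1+2\Gamma\eta+2\nu/n+(n+2d)/t .
\]
Letting $n\to\infty$, and then $\eta\to0$ along a sequence, gives
$\liminf_{\eps\to0}u^\eps(0,1)\le-1$ almost surely. The opposite inequality follows from
\eqref{e:b1}, since $H(0,1)=1$.
\end{proof}

\end{document}
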